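\documentclass[reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\mres}{\mathbin{\llcorner}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The Mumford--Shah conjecture with discontinuous coefficients]
{The Mumford--Shah conjecture\\ in media with discontinuous coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study planar minimizers of $\int a|\nabla u|^2+\HH^1(J_u)$ for a discontinuous
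coefficient $a$. We assume only that $a$ is locally monotone, up to a Lipschitz
error, along an open cone of directions. We prove that every blow-up is one of the
three classical models. The crack is a locally finite union of arcs, of class $C^1$
except possibly at free endpoints, which meet in threes at $120^\circ$. No free
endpoint lies at a discontinuity of $a$. For composites with Lipschitz interfaces
this proves the Mumford--Shah conjecture in full, for every contrast.
\end{abstract}

\maketitle

\section{Introduction}

In the variational theory of brittle fracture \cite{FM}, a body $\Omega\subset\R^2$
under antiplane shear minimizes the energy
\begin{equation}\label{eq:energy}
 E_a(u;\Omega)=\int_\Omega a\,|\nabla u|^2\dd x+\HH^1(J_u\cap\Omega).
\end{equation}
The function $u$ is the displacement, its jump set $J_u$ is the crack, and $a$ is the
shear modulus. For constant $a$ this is the principal part of the Mumford--Shah
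functional \cite{MS}. In a composite, $a$ jumps across the interfaces between the
phases. What a crack does on reaching such an interface is a classical question in
mechanics, usually studied for a prescribed crack geometry \cite{HH}. We answer it
for minimizers of \eqref{eq:energy}, with no assumption on the crack.

Let $\Omega$ be open and let $a:\Omega\to[\Lambda^{-1},\Lambda]$ be a Borel function.
We assume that each point of $\Omega$ has a neighborhood $B$ for which there are a
nonempty open convex cone $\CC$ with vertex $0$ and a constant $L\ge0$ such that
\begin{equation}\label{eq:M}\tag{M}
 a(x+h)\ge a(x)-L|h|\qquad\text{whenever }x,x+h\in B\text{ and }h\in\CC .
\end{equation}
This holds for two phases separated by a Lipschitz curve, whatever the contrast and
the Lipschitz constant. It holds for every Lipschitz coefficient. It also holds for
$a=F\circ\psi$, where $\psi\in C^1$ has no critical points and $F$ is any monotone
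function with values in $[\Lambda^{-1},\Lambda]$. In particular, the discontinuities
of $a$ may be dense.

A \emph{minimizer} is a function $u\in SBV_\loc(\Omega)\cap L^\infty_\loc(\Omega)$ of
locally finite energy such that $E_a(u;O)\le E_a(w;O)$ whenever $w\in SBV_\loc(\Omega)$,
$O$ is open, and $\{w\ne u\}\Subset O\Subset\Omega$. Minimizers with bounded
Dirichlet data exist by the direct method \cite{AFP}. We denote by $K$ the support
of $\HH^1\mres J_u$ in $\Omega$.

\subsection*{Blow-ups at a discontinuity}
For $x\in\Omega$ and $r>0$ put
\[
 K_{x,r}=\frac{K-x}{r},\qquad u_{x,r}(y)=\frac{u(x+ry)}{\sqrt r},\qquad
 a_{x,r}(y)=a(x+ry).
\]
Then $u_{x,r}$ is a minimizer for the coefficient $a_{x,r}$. If $a$ is discontinuous
at $x$, the coefficients $a_{x,r}$ do not approach a constant as $r\downarrow0$. So
the problem is not, on its face, a perturbation of the classical one. For general
coefficients the difficulty appears before any crack is present: at the corner of a
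checkerboard of high contrast, solutions of $\dv(a\nabla u)=0$ can have energy much
larger than $r$ in $B_r$ \cite{Kel}. Condition \eqref{eq:M} excludes such points. It
is akin to the quasi-monotonicity condition used for linear problems \cite{DSW}.

\subsection*{Previous results and the main theorem}
Mumford and Shah conjectured that, for constant $a$, the set $K$ is a locally finite
union of $C^1$ arcs with free endpoints and $120^\circ$ triple junctions. After a
long development, including \cite{DCL,DMS,Bon,BD,DL} and described in
\cite{Dav,DLF}, the conjecture was proved by Deangelis \cite{D2}; see also
\cite{OAI}. Smooth boundaries were treated by David and L\'eger \cite{DL} under the
Neumann condition and by Deangelis \cite{D1,D3} under the Dirichlet condition.
Formally, these two cases are interfaces with modulus $0$ or $\infty$ on one side.
At finite contrast both sides deform and the crack can pass from one to the other.
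The regularity results that we know for inhomogeneous energies, such as \cite{LSSV},
assume continuous dependence on $x$.

\begin{thm}[Regularity]\label{thm:main}
Let $a$ satisfy \eqref{eq:M} and let $u$ be a minimizer. Then
$\HH^1(K\triangle J_u)=0$, and every $x\in K$ has a neighborhood in which $K$ is one
of the following:
\begin{enumerate}[label=(\roman*)]
\item a regular $C^1$ arc with $x$ in its interior;
\item three regular arcs, of class $C^1$ up to $x$, which meet only at $x$ and form
angles of $120^\circ$ there;
\item a rectifiable arc ending at $x$, regular of class $C^1$ away from $x$.
\end{enumerate}
In case \textup{(iii)}, $a$ is continuous at $x$. If moreover $a$ is constant near
$x$, the arc is $C^1$ up to $x$.
\end{thm}

\subsection*{Regularity for composites}
For piecewise constant coefficients we obtain the conjecture in its original form.

\begin{cor}\label{cor:composite}
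Let $\Gamma\subset\Omega$ be relatively closed and let $a$ be locally constant on
$\Omega\setminus\Gamma$. Suppose that near each of its points $\Gamma$ is a
Lipschitz graph, with different values of $a$ on the two sides. Then, for every
minimizer, $K$ is a locally finite union of regular $C^1$ arcs that meet only in
triple junctions at $120^\circ$. No free endpoint lies on $\Gamma$.
\end{cor}

\begin{proof}
On $\Gamma$, give $a$ the smaller of the two adjacent values. The open region above
a Lipschitz graph is mapped into itself by the translations in an open cone, and so
is the region below it. Hence \eqref{eq:M} holds with $L=0$. Since $a$ is
discontinuous on $\Gamma$ and locally constant elsewhere, Theorem~\ref{thm:main}
applies.
\end{proof}

Thus a minimizing crack never stops on an interface, whether it runs along the
interface or arrives across it. It does not kink there either, even at the corner of
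an inclusion.

The classification of global minimizers for constant $a$ is an input to our proof.
We do not obtain a tangent at a free endpoint near which $a$ is nonconstant, and we
do not allow the toughness to vary. The extension of \cite{D2,D3} to higher
dimensions or to linear elasticity is not achieved here.

\subsection*{Proof strategy}
Pushing a minimizer toward the softer material gives a one-sided inequality. It
shows that the first variation is a Radon measure, whose total variation we call
$\mu$ (Lemma~\ref{lmm:force}). This step adapts the boundary measure of \cite{D3}.

The main new step uses a translation of finite size. We move an entire ball by a
fixed multiple of its radius and interpolate over a much larger ball. The ball lands
where the coefficient is at most its previous infimum, up to a small error, and the
cost of the move is controlled by $\mu$. Hence, wherever $\mu$ is small, $u$ almost
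minimizes a functional with \emph{constant} coefficient (Lemma~\ref{lmm:freeze}).
Translations with slowly varying cutoffs are familiar from statistical mechanics
\cite{Pfi}, and one-sided translations from linear problems on Lipschitz domains
\cite{Sav}.

It remains to show that $\mu$ has no atoms (Proposition~\ref{prop:atoms}). In a
blow-up at a discontinuity of $a$, each region that carries elastic energy is
homogeneous, and therefore omits a cone. A variant of the compact translation
argument of \cite{D2} removes the bounded components of the crack. The
Phragm\'en--Lindel\"of principle then excludes a point force. The classical
classification now applies to all blow-ups. Finally, $\mu$ controls a Dini sum of the
elastic energy, and a balance of forces gives the continuity of the tangent.

Section~\ref{sec:def} states the classification theorem. Sections~\ref{sec:freeze}
and~\ref{sec:field} contain the basic estimates, and Section~\ref{sec:compact}
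proves compactness. Atoms are excluded in Section~\ref{sec:atoms}, and the main
theorems are proved in Section~\ref{sec:proof}.

\section{Definitions and main result}\label{sec:def}

\subsection*{The local problem}
All our statements are local. We fix a minimizer $u$ and a disc $B_0\Subset\Omega$
of radius at most $1$ on which \eqref{eq:M} holds. Balls in $\Omega$ are always
compactly contained in $B_0$. Constants depend on $\Lambda$, $L$ and $\CC$ unless
stated otherwise. We write
\[
 \omega(x,r)=\frac1r\int_{B_r(x)}|\nabla u|^2\dd y .
\]
Replacing $u$ by a constant in a ball gives
\begin{equation}\label{eq:upper}
 E_a(u;B_r(x))\le2\pi r .
\end{equation}

A \emph{pair} $(J,w)$ consists of a closed set $J$ of locally finite length and a
function $w$ that is locally $W^{1,2}$ off $J$, with $\nabla w$ square integrable on
bounded sets. Its energy for a coefficient $b$ is
$E_b(J,w;O)=\int_{O\setminus J}b|\nabla w|^2+\HH^1(J\cap O)$. Truncations of $w$
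belong to $SBV_\loc$ and jump only on $J$ \cite[Proposition~4.4]{AFP}. Since $u$ is
locally bounded, pairs can be used to build competitors for $u$. We do so without
mentioning the truncation.

Let $a^+(x)$ and $a^-(x)$ be the limits of $\sup_{B_r(x)}a$ and $\inf_{B_r(x)}a$ as
$r\downarrow0$. If $h\in\CC$, then $h-h'\in\CC$ for all small $h'$. So \eqref{eq:M}
gives $a(x+h)\ge a^+(x)-L|h|$, and likewise $a(x-h)\le a^-(x)+L|h|$. Therefore
\begin{equation}\label{eq:apm}
 a(x\pm h)\to a^\pm(x)\qquad\text{as }h\to0,\ h\in\CC .
\end{equation}

\subsection*{Global minimizers}
Following Bonnet \cite{Bon}, a pair $(Z,z)$ in $\R^2$ is a \emph{global minimizer}
for $b$ if $E_b(Z,z;B_R)\le E_b(J,w;B_R)$ for every $R$ and every pair $(J,w)$ with
the following two properties. It coincides with $(Z,z)$ outside a compact subset of
$B_R$, and points of $\R^2\setminus(B_R\cup Z)$ that are separated by $Z$ are
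separated by $J$. The pair is \emph{normalized} if $Z$ is the support of
$\HH^1\mres Z$. A \emph{propeller} is a union of three half-lines issuing from a
common vertex at angles of $120^\circ$.

\begin{thm}[\cite{Bon,DL,D2}]\label{thm:known}
Let $(Z,z)$ be a normalized global minimizer for a constant coefficient $c$, with
$Z\neq\emptyset$. Either $Z$ is a line or a propeller and $\nabla z=0$, or $Z$ is a
half-line and $\sqrt c\,z=\pm\sqrt{2\rho/\pi}\,\cos(\vartheta/2)+\mathrm{const}$ in
polar coordinates with $Z=\{\vartheta=0\}$.
\end{thm}

If $\R^2\setminus Z$ is disconnected, this is proved in \cite{DL}. Otherwise the
separation condition is empty and the pair is an absolute minimizer. In that case
\cite[Section~3]{D2} excludes bounded components of $Z$, and \cite{DL,Bon} conclude.
The results of \cite[Section~3]{D2} are stated for limits of minimizers, but their
proofs in this case use only that such limits are absolute minimizers.

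\subsection*{Main result}
We write $(K_j,u_j)\to(K_\infty,u_\infty)$ if $K_j\to K_\infty$ locally in the
Hausdorff distance, $\nabla u_j\to\nabla u_\infty$ in $L^2_\loc(\R^2)$, and
$\HH^1\mres K_j\overset{*}{\rightharpoonup}\HH^1\mres K_\infty$.

\begin{thm}[Classification of blow-ups]\label{thm:class}
Let $x_j\in K$ converge to $x\in\Omega$ and let $r_j\downarrow0$. A subsequence of
$(K_{x_j,r_j},u_{x_j,r_j})$ converges to one of the pairs in
Theorem~\ref{thm:known}, and the limit set contains $0$. If $x_j\equiv x$ and $a$ is
discontinuous at $x$, the limit set is a line or a propeller.
\end{thm}

\section{Freezing the coefficient}\label{sec:freeze}

For $X\in C^1_c(B_0;\R^2)$ set
\[
 A(X)=\int T:DX\dd x+\int_{J_u}(\tau\otimes\tau):DX\dd\HH^1,\qquad
 T=a\bigl(|\nabla u|^2I-2\nabla u\otimes\nabla u\bigr),
\]
where $\tau$ is a unit tangent to $J_u$. Suppose that $X$ is supported in a ball
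$B_R$ and that $\|DX\|_\infty\le1/2$, and let $\Phi=\mathrm{Id}+X$. A change of
variables, the area formula and \eqref{eq:upper} give
\begin{equation}\label{eq:expand}
 E_a(u\circ\Phi^{-1};B_R)=E_a(u;B_R)+A(X)+\int_{B_R}(a\circ\Phi-a)\,G\dd x
 +O\bigl(R\|DX\|_\infty^2\bigr),
\end{equation}
where $G=|(D\Phi)^{-T}\nabla u|^2\det D\Phi$ satisfies $0\le G\le C|\nabla u|^2$. No
derivative of $a$ appears here. Below, $\varphi_{x,R}\in C_c^\infty(B_R(x))$ is a
cutoff with values in $[0,1]$, equal to $1$ on $B_{R/2}(x)$, with
$|\nabla\varphi_{x,R}|\le3/R$.

\begin{lmm}[The force measure]\label{lmm:force}
There is an $\R^2$-valued Radon measure $m$ on $B_0$ with $A(X)=\int X\cdot\dd m$.
Its total variation $\mu=|m|$ satisfies $\mu(\{x\})=0$ whenever
\begin{equation}\label{eq:noatom}
 \liminf_{r\downarrow0}\ \omega(x,r)\osc_{B_r(x)}a=0 .
\end{equation}
\end{lmm}

\begin{proof}
Let $e\in\CC$ be a unit vector, let $\varphi\ge0$ be a test function, and take
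$X=-t\varphi e$ with $t>0$ small. By \eqref{eq:M}, $a\circ\Phi\le a+Lt\varphi$.
Minimality and \eqref{eq:expand} give, as $t\downarrow0$,
\[
 L\int\varphi|\nabla u|^2\dd x-A(\varphi e)\ge0 .
\]
A positive distribution is a measure, so $\varphi\mapsto A(\varphi e)$ is a measure.
Since $\CC$ contains a basis of $\R^2$, the first claim follows.

Now let $e$ be any unit vector and take $X=\pm sr\varphi_{x,r}e$ with $0<s\le1/6$.
Minimality and \eqref{eq:expand} give
\[
 |A(\varphi_{x,r}e)|\le Cs+Cs^{-1}\omega(x,r)\osc_{B_r(x)}a .
\]
The left side tends to $|m(\{x\})\cdot e|$ as $r\downarrow0$. Let $r\downarrow0$
along a sequence realizing \eqref{eq:noatom}, and then let $s\downarrow0$.
\end{proof}

The functional $A$ is invariant under our rescaling. Thus the measure associated
with $u_{x,r}$ is $S\mapsto\mu(x+rS)$.

\begin{lmm}[Freezing]\label{lmm:freeze}
There is a constant $M$ with the following property. Let $R\ge Mr$ and
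$c=\inf_{B_r(x)}a$. If $\{w\neq u\}\Subset B_r(x)$, then
\begin{equation}\label{eq:freeze}
 E_c(u;B_r(x))\le E_a(u;B_r(x))\le E_c(w;B_r(x))
 +Cr\Bigl(\mu(B_R(x))+\frac rR+R\Bigr).
\end{equation}
\end{lmm}

\begin{proof}
The first inequality is clear. For the second we may assume
$E_c(w;B_r(x))\le2\pi r$. Choose a unit vector $e\in\CC$ and $N\ge1$ with
$Ne+B_2\subset\CC$, and put $M=6N$ and $t=Nr$. For $y,y'\in B_r(x)$ we have
$y'-(y-te)\in\CC$. Hence, by \eqref{eq:M},
\begin{equation}\label{eq:land}
 a(y-te)\le c+Cr\qquad\text{for }y\in B_r(x).
\end{equation}

Let $\Phi=\mathrm{Id}-t\varphi_{x,R}e$ and compare $u$ with $w\circ\Phi^{-1}$ in
$B_R(x)$. On $B_r(x)$ the map $\Phi$ is a translation. By \eqref{eq:land}, the energy
of $w\circ\Phi^{-1}$ in $\Phi(B_r(x))$ is at most $E_c(w;B_r(x))+Cr^2$. On
$B_R(x)\setminus B_r(x)$ we have $w=u$ and $a\circ\Phi\le a+Lt$. This annulus
contains the support of $\nabla\varphi_{x,R}$. The computation leading to
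\eqref{eq:expand} therefore bounds the remaining energy by
\[
 E_a(u;B_R(x)\setminus B_r(x))-tA(\varphi_{x,R}e)+CtR+Ct^2/R .
\]
Since $|A(\varphi_{x,R}e)|\le\mu(B_R(x))$, minimality gives \eqref{eq:freeze}.
\end{proof}

\begin{lmm}[Lower density bound]\label{lmm:lower}
There are $\eps_0,\delta_0>0$ such that, if $x\in K$ and
$\mu(B_{2R}(x))+R\le\delta_0$, then
\[
 E_a(u;B_r(x))\ge\eps_0r\qquad\text{for all }r\le\delta_0R .
\]
Moreover, $\HH^1(K\triangle J_u)=0$.
\end{lmm}

\begin{proof}
We use the decay lemma of De Giorgi, Carriero and Leaci \cite[Lemma~7.14]{AFP}. It
provides $C_1$ and, for each $\kappa\in(0,1)$, numbers $\eps,\beta>0$ with the
following property. Suppose that $f\in SBV$ satisfies
$\HH^1(J_f\cap B_\rho)\le\eps\rho$, and that no compactly supported modification of
$f$ lowers $E_1(f;B_\rho)$ by more than $\beta E_1(f;B_\rho)$. Then
$E_1(f;B_{\kappa\rho})\le C_1\kappa^2E_1(f;B_\rho)$.

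Fix $\kappa$ with $C_1\Lambda^2\kappa\le1/2$. Let $y\in B_R(x)$ be a point at which
$J_u$ has density $1$ and $\mu(\{y\})=0$. For $\rho\le\delta_0R$ put
\[
 g(\rho)=\frac{E_a(u;B_\rho(y))}{\rho},\qquad R'=\min\{R,\sqrt\rho\},\qquad
 h(\rho)=\mu(B_{R'}(y))+\frac{\rho}{R'}+R' .
\]
Then $h\le3\delta_0$, and $h(\rho)\to0$ as $\rho\downarrow0$. Apply the decay lemma
to $\sqrt c\,u$, where $c=\inf_{B_\rho(y)}a$. Use Lemma~\ref{lmm:freeze} and the
inequalities $E_c\le E_a\le\Lambda^2E_c$ on $B_\rho(y)$. If $g(\rho)\le\eps$, then
either the decay lemma applies or $g(\rho)\le Ch(\rho)$. In both cases
\[
 g(\kappa\rho)\le\max\{g(\rho)/2,\ Ch(\rho)\}.
\]
If $\delta_0$ is small this can be iterated, and $g(\kappa^k\rho)\to0$. That
contradicts the choice of $y$. So $g>\eps$ on $(0,\delta_0R]$. Such points $y$
accumulate at $x$, which proves the bound with $\eps_0=\eps$.

The bound applies, for small $R$, at each point of $K$ that is not one of the
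countably many atoms of $\mu$. On the other hand, $E_a(u;B_r(x))=o(r)$ for
$\HH^1$-a.e.\ $x\notin J_u$. Hence $\HH^1(K\setminus J_u)=0$. The equality
$\HH^1(J_u\setminus K)=0$ holds by the definition of $K$.
\end{proof}

In particular, $(K,u)$ is a pair, and $\dv(a\nabla u)=0$ in $B_0$.

\section{The elastic field}\label{sec:field}

The first lemma takes the place of unique continuation. It needs no regularity of
the coefficient.

\begin{lmm}\label{lmm:hopf}
Let $W\subset\R^2$ be open and connected, and let $b$ be measurable and bounded
between two positive constants. Let $f\in W^{1,2}_\loc(W)$ satisfy
\[
 \dv(b\nabla f)=0,\qquad
 \dv\bigl(b(|\nabla f|^2I-2\nabla f\otimes\nabla f)\bigr)=0 .
\]
Then $f$ is constant, or $b$ is a.e.\ constant. In both cases $f$ is harmonic.
\end{lmm}

\begin{proof}
The second equation is the Cauchy--Riemann system for
$q=b(\partial_1f-i\partial_2f)^2$. So $q$ is holomorphic. If $q\equiv0$, then $f$ is
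constant. Otherwise, near a point where $q\ne0$, use the conformal coordinate
$\xi+i\eta=\int\sqrt q$. The first equation is conformally invariant, and
$b(f_\xi-if_\eta)^2=1$. Thus $f_\eta=0$ and $bf_\xi=1/f_\xi$. So $f$ depends only on
$\xi$, and the first equation says that $1/f_\xi$ is constant. Hence
$b=f_\xi^{-2}$ is locally constant on the connected set $W\setminus\{q=0\}$.
\end{proof}

The second lemma is known for harmonic conjugates \cite{DT}. We include its short
proof.

\begin{lmm}[The stream function]\label{lmm:stream}
Let $D$ be a disc or the plane, and let $(J,w)$ be a pair in $D$ with
$E_b(J,w;B_s(y))\le2\pi s$ for all balls in $D$. Here
$\Lambda^{-1}\le b\le\Lambda$. Suppose that $w$ minimizes $\int b|\nabla w|^2$ under
compactly supported modifications that keep $J$ fixed. Then
$b\nabla w=\nabla^\perp v$ for a function $v\in W^{1,2}_\loc(D)$ with
$[v]_{C^{1/2}}\le C$ locally. The function $v$ is constant on every arc in $J$.
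\end{lmm}

\begin{proof}
The field $b\nabla w$ is divergence free in $D$, so $v$ exists. The H\"older bound
is Morrey's lemma. Let $\gamma\subset J$ be an arc with endpoints $p,q$. Let $\nu_p$
and $\nu_q$ be the normalized length measures of short subarcs ending at $p$ and at
$q$. By the upper bound on the length, the logarithmic potential $\psi$ of
$\nu_p-\nu_q$ satisfies $\nabla\psi\in L^2$.

Off $\gamma$ the field $\nabla^\perp\psi$ is closed. Its periods vanish, because the
winding number of a loop avoiding $\gamma$ is constant on $\gamma$. Thus
$\nabla^\perp\psi=\nabla\phi$ off $\gamma$. Let $\zeta\in C_c^\infty(D)$ equal $1$
near $\gamma$. The a.e.\ gradient of $\zeta\phi$ has distributional curl
$\nu_p-\nu_q$. Testing minimality with $\zeta\phi$ gives
\[
 0=\int\nabla^\perp v\cdot\nabla(\zeta\phi)\dd x=\pm\int v\dd(\nu_p-\nu_q).
\]
Shrinking the two subarcs yields $v(p)=v(q)$.
\end{proof}

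\section{Compactness}\label{sec:compact}

At this stage $\mu$ may have atoms, so we allow one exceptional point.

\begin{prop}\label{prop:compact}
Let $x_j$ converge to a point of $B_0$ and let $r_j\downarrow0$. Suppose that
\begin{equation}\label{eq:small}
 \mu\bigl(B_{Rr_j}(x_j)\setminus\{x_j\}\bigr)\to0\qquad\text{for every }R>0 .
\end{equation}
Put $K_j=K_{x_j,r_j}\cup\{0\}$, $u_j=u_{x_j,r_j}$ and $a_j=a_{x_j,r_j}$. Along a
subsequence, $a_j\to a_\infty$ a.e.\ and $(K_j,u_j)\to(K_\infty,u_\infty)$. The
coefficient $a_\infty$ is nondecreasing in the directions of $\CC$, and the
following hold.
\begin{enumerate}[label=(\alph*)]
\item The pair $(K_\infty,u_\infty)$ is a global minimizer for $a_\infty$. Its energy
in $B_s(y)$ is at most $2\pi s$. If $y\in K_\infty\setminus\{0\}$ and $s$ is small,
this energy is at least $\eps_0s$.
\item On each component of $\R^2\setminus K_\infty$, either $u_\infty$ or $a_\infty$
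is constant.
\item If $x_j\in K$ and $\mu(\{x_j\})=0$, then $(K_\infty,u_\infty)$ is also a
normalized global minimizer for a constant coefficient.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: convergence off $K_\infty$.}
The functions $a_j$ are bounded, and their derivatives in the unit directions of
$\CC$ are bounded below by $-Lr_j$. So they are bounded in $BV_\loc$. We may assume
that $a_j\to a_\infty$ a.e.\ and that $K_j\to K_\infty$. We may also assume that the
energy measures of $u_j$ converge to a measure $\nu$, and that $\HH^1\mres K_j$
converges to a measure $\sigma$.

Let $y\in K_\infty\setminus\{0\}$. By \eqref{eq:small} and Lemma~\ref{lmm:lower},
there is $s_y>0$ such that, for large $j$,
\begin{equation}\label{eq:lowerj}
 E_{a_j}(u_j;B_s(y'))\ge\eps_0s\qquad\text{for }s\le s_y
 \text{ and }y'\in K_j\cap B_{s_y}(y).
\end{equation}
Thus $\nu$ has lower density bounded below on $K_\infty\setminus\{0\}$. It follows
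that $K_\infty$ has locally finite length \cite[Theorem~2.56]{AFP}.

Let $W_k$ be the components of $\R^2\setminus K_\infty$. There are constants $c_j^k$
such that, along a subsequence, $u_j-c_j^k\to u_\infty$ weakly in
$W^{1,2}_\loc(W_k)$. The convergence is strong: test $\dv(a_j\nabla u_j)=0$ with
$\zeta^2(u_j-c_j^k-u_\infty)$, where $\zeta\in C_c^\infty(W_k)$. The gradients are
bounded in $L^2_\loc(\R^2)$ and $K_\infty$ has zero area. Hence
$\nabla u_j\to\nabla u_\infty$ in $L^{3/2}_\loc(\R^2)$.

By \eqref{eq:small}, $A$ vanishes in the limit on fields supported in $W_k$. So
Lemma~\ref{lmm:hopf} applies in $W_k$, and (b) follows.

\emph{Step 2: $\sigma\ge\HH^1\mres K_\infty$.}
At $\HH^1$-a.e.\ $y\in K_\infty\setminus\{0\}$ we have
$\int_{B_s(y)}|\nabla u_\infty|^2=o(s)$. Fix such a point, points $y_j\in K_j$
tending to $y$, and a small $\eta>0$. By Step 1 and H\"older's inequality,
\[
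 \lim_j\int_{B_s(y_j)}|\nabla u_j|^{3/2}\dd x=o(s^{5/4}).
\]
Take $s$ small and then $j$ large. All radii $\rho\in(\eta s,s)$ outside a set of
measure $\eta s$ satisfy
\begin{equation}\label{eq:goodcircle}
 \rho^{2/3}\|\nabla u_j\|^2_{L^{3/2}(\partial B_\rho(y_j))}\le\eta\rho .
\end{equation}

Suppose that such a circle meets $K_j$ in at most one point. Replace the trace of
$u_j$ by its linear interpolation on an arc of length $\eps_0\rho/2$ containing that
point. Extend the result harmonically into the disc, and add the arc to the jump
set. Since $W^{1,3/2}\subset H^{1/2}$ on a circle, minimality and
\eqref{eq:goodcircle} give
\[
 E_{a_j}(u_j;B_\rho(y_j))\le\eps_0\rho/2+C\eta\rho .
\]
For small $\eta$ this contradicts \eqref{eq:lowerj}. So almost every such circle
meets $K_j$ at least twice, and $\sigma(\overline B_s(y))\ge2(1-2\eta)s$. The claim
follows from \cite[Theorem~2.56]{AFP}. In particular, $\nu$ is at least the energy
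measure of $(K_\infty,u_\infty)$.

\emph{Step 3: minimality.}
Let $(J,w)$ be a competitor for $(K_\infty,u_\infty)$ in $B_R$. For a.e.\ $\rho>R$
the set $K_\infty\cap\partial B_\rho$ is finite, say with $n$ points. Let $D$ be the
union of the open discs of small radius $\eta$ centered at these points. For small
$s>0$ the compact set $Q=\{\rho-s\le|x|\le\rho\}\setminus D$ avoids $B_R$ and
$K_\infty$. For large $j$ it also avoids $K_j$.

By the separation condition, each component $V$ of $\R^2\setminus J$ meets at most
one of the sets $Q\cap W_k$. Put $c_j(V)=c_j^k$ if it meets $Q\cap W_k$, and
$c_j(V)=0$ if it does not meet $Q$. Let $\chi$ be a radial cutoff that vanishes on
$B_{\rho-s}$ and equals $1$ on $\partial B_\rho$. Define
\[
 w_j=w+c_j(V)+\chi\bigl(u_j-c_j(V)-u_\infty\bigr)
 \qquad\text{on }V\cap B_\rho\setminus D .
\]
Put $w_j=0$ on $D$ and $w_j=u_j$ elsewhere. The term containing $\chi$ tends to $0$
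in $W^{1,2}$. In $\overline B_\rho$ the function $w_j$ jumps only on
$J\cup\partial D$. Comparing $u_j$ with $w_j$, and letting $j\to\infty$ and then
$\eta\downarrow0$, we obtain
\begin{equation}\label{eq:glue}
 \nu(B_\rho)\le E_{a_\infty}(J,w;B_\rho).
\end{equation}
Taking $(J,w)=(K_\infty,u_\infty)$ shows that $\nu$ equals the energy measure of the
limit. By the lower semicontinuity of each of the two terms, both converge. This
gives the convergence of the lengths and the strong convergence of the gradients.
Now (a) follows from \eqref{eq:glue}, \eqref{eq:upper} and \eqref{eq:lowerj}.

\emph{Step 4: proof of \textup{(c)}.}
In this case $\mu(B_{Sr_j}(x_j))\to0$ for every $S$. Fix $S>\rho+1$, and assume that
$c_j=\inf_{B_S}a_j$ converges to $c_S$. Apply Lemma~\ref{lmm:freeze} with radii
$Sr_j$ and $S'r_j$, and let $j\to\infty$ and then $S'\to\infty$. This gives
$E_{c_j}(u_j;B_S)\le E_{c_j}(w_j;B_S)+o(1)$. As in Step 3, we conclude that
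\[
 E_{c_S}(K_\infty,u_\infty;B_R)\le E_{c_S}(J,w;B_R).
\]
By a diagonal argument the numbers $c_S$ exist for all integers $S$. They are
nonincreasing, so they converge to some $c$. The limit pair is a global minimizer
for $c$.

The lower bound in (a) now holds at $y=0$ as well. If $K_\infty$ had zero length near
one of its points $y$, then $u_\infty$ would extend harmonically across it. Its
energy in $B_s(y)$ would be $O(s^2)$, which is impossible. So the pair is normalized.
\end{proof}

\section{Absence of point forces}\label{sec:atoms}

Let $x_0\in B_0$ be a point with $a^+(x_0)\neq a^-(x_0)$. Condition \eqref{eq:small}
holds for $x_j\equiv x_0$ and any $r_j\downarrow0$. Let $(K_\infty,u_\infty)$ and
$a_\infty$ be a corresponding limit. By \eqref{eq:apm}, $a_\infty=a^\pm(x_0)$ on
$\pm\CC$. Consequently,
\begin{equation}\label{eq:omit}
 \text{an open set on which $a_\infty$ is a.e.\ constant is disjoint from $\CC$ or
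 from $-\CC$.}
\end{equation}

\begin{lmm}\label{lmm:bounded}
Every bounded component of $K_\infty$ equals $\{0\}$.
\end{lmm}

\begin{proof}
Suppose that there is another bounded component. Enclose it in a smooth Jordan
domain $G$ with $\partial G\cap K_\infty=\emptyset$. The set $S=K_\infty\cap G$ is
compact and contains a point $y\neq0$. The curve $\partial G$ lies in one component
$W$ of $\R^2\setminus K_\infty$. Changing the crack inside $G$ never violates the
separation condition, since a path can be rerouted along $\partial G$.

If $u_\infty$ is constant on $W$, extend it by that constant to $G$ and delete $S$.
Minimality shows that there is no energy in $G$, contrary to
Proposition~\ref{prop:compact}(a). So, by part (b), $a_\infty$ equals a constant $c$
on $W$. Every line through $G$ meets $\partial G$ in both directions. By
monotonicity, $a_\infty=c$ on $W'=W\cup G$. By \eqref{eq:omit},
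$\R^2\setminus W'$ contains an open cone.

\emph{Splitting the field.}
The function $u_\infty$ is harmonic on $W'\setminus S$, and $\nabla u_\infty$ is
divergence free on $W'$. Let $\chi\in C_c^\infty(G)$ equal $1$ near $S$, and put
$g=2\nabla\chi\cdot\nabla u_\infty+u_\infty\Delta\chi$. This function is smooth. It
is the divergence of the compactly supported field $\nabla(\chi u_\infty)$, so it has
mean zero. Let $P$ be its logarithmic potential, with $\Delta P=g$, and define
\[
 w=\chi u_\infty-P\quad\text{on }\R^2\setminus S,\qquad
 h=(1-\chi)u_\infty+P\quad\text{on }W' .
\]
Then $u_\infty=h+w$, the function $h$ is harmonic on $W'$, and $w$ is harmonic off
$S$. The field $\nabla w$ belongs to $L^2(\R^2)$ and is divergence free on $\R^2$.
At infinity, $|D^kw|=O(|x|^{-1-k})$.

\emph{Translating $S$.}
Let $|t|=\rho<\dist(S,\partial G)$ and $w_t=w(\cdot-t)$. Replace $S$ by $S+t$, and
replace $u_\infty$ on $W'$ by $h+w_t$, cutting off the difference $w_t-w$ at distance
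$R$. The length is unchanged. The error due to the cutoff tends to $0$ as
$R\to\infty$, because $w_t-w=O(|x|^{-2})$ and the energy grows at most linearly.
Since $\|\nabla w_t\|_{L^2(\R^2)}=\|\nabla w\|_{L^2(\R^2)}$, minimality gives
\begin{equation}\label{eq:translate}
 0\le2\int_{W'}\nabla h\cdot(\nabla w_t-\nabla w)\dd x
 -\int_{\R^2\setminus W'}\bigl(|\nabla w_t|^2-|\nabla w|^2\bigr)\dd x .
\end{equation}

Average over the circle $|t|=\rho$. By the mean value property, the average of
$\nabla w_t-\nabla w$ vanishes outside the closed $\rho$-neighborhood of $S$. It is
thus a divergence-free field with compact support in $G$. So the first term of
\eqref{eq:translate} averages to zero. By the same property, on $\R^2\setminus W'$
the average of $|\nabla w_t|^2-|\nabla w|^2$ equals the average of
$|\nabla w_t-\nabla w|^2$. Therefore $\nabla w_t=\nabla w$ on an open cone, for all
small $t$. By analyticity and decay, $w=0$ on the unbounded component of
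$\R^2\setminus S$.

It follows that $u_\infty=h$ near $\partial G$ and that
$\int_G\nabla h\cdot\nabla w=0$. Compare with the pair obtained by deleting $S$ and
using $h$ in $G$. We find $\nabla w=0$ and $\HH^1(S)=0$. Then the energy in $B_s(y)$
is $O(s^2)$, again contrary to Proposition~\ref{prop:compact}(a).
\end{proof}

\begin{prop}\label{prop:atoms}
The measure $\mu$ has no atoms.
\end{prop}

\begin{proof}
At a point of continuity of $a$, condition \eqref{eq:noatom} follows from
\eqref{eq:upper}. So let $x_0$ and $(K_\infty,u_\infty)$ be as above. Let $v$ be the
stream function of $a\nabla u$ with $v(x_0)=0$. The functions $v_{x_0,r_j}$ are
uniformly H\"older continuous. They converge locally uniformly to the stream
function $v_\infty$ of $a_\infty\nabla u_\infty$, and
$|v_\infty(y)|\le C|y|^{1/2}$.

An unbounded component of $K_\infty$ that meets $B_R$ has length at least $R$ in
$B_{2R}$. By the upper bound on the energy, there are at most $12$ unbounded
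components. By Lemma~\ref{lmm:bounded}, $K_\infty$ has finitely many components.
Each is closed, connected and of locally finite length, and is therefore arcwise
connected. Lemma~\ref{lmm:stream} shows that $|v_\infty|\le H$ on $K_\infty$, for
some constant $H$.

Let $W$ be a component of $\R^2\setminus K_\infty$. If $u_\infty$ is constant on $W$,
so is $v_\infty$, and $|v_\infty|\le H$ there. Otherwise $a_\infty$ is constant on
$W$ and $v_\infty$ is harmonic on $W$. By \eqref{eq:omit}, $W$ lies in a sector of
aperture less than $2\pi$. Take a slightly larger sector, of aperture $\beta<2\pi$,
and let $\psi=|y|^{\pi/\beta}\cos(\pi\vartheta/\beta)$, with $\vartheta$ measured from
its axis. On $W$ we have $\psi\ge c|y|^{\pi/\beta}$ with $c>0$, and $\pi/\beta>1/2$.
The maximum principle gives $|v_\infty|\le H+\eps\psi$ on $W$ for every $\eps>0$.
Hence $|v_\infty|\le H$ on $\R^2$.

For each $k$ choose $j$ so large that $\rho_k:=kr_j<1/k$ and
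$|v_{x_0,r_j}|\le H+1$ on $B_{k^2}$. Then $|v_{x_0,\rho_k}|\le(H+1)/\sqrt k$ on
$B_k$. Apply Proposition~\ref{prop:compact} along the scales $\rho_k$. The limit has
zero stream function, hence zero gradient. By the strong convergence of the
gradients, $\omega(x_0,\rho_k)\to0$ along a subsequence. Lemma~\ref{lmm:force} gives
$\mu(\{x_0\})=0$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Choose $B_0$ containing $x$. Since $\mu$ has no atoms, \eqref{eq:small} holds. By
Proposition~\ref{prop:compact}(c) and Theorem~\ref{thm:known}, the limit is one of
the three models. Suppose that the limit set is a half-line. Then its complement is
connected and $u_\infty$ is nonconstant, so $a_\infty$ is constant by
Proposition~\ref{prop:compact}(b). If $x_j\equiv x$, then \eqref{eq:apm} gives
$a^+(x)=a^-(x)$.
\end{proof}

A \emph{star} with $n$ branches is a union of $n$ arcs that issue from a common
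center and are otherwise disjoint. We first identify the topology of $K$.

\begin{lmm}\label{lmm:star}
Near each $x_0\in K$, the set $K$ is a star with center $x_0$ and $n\in\{1,2,3\}$
branches. If $n=1$, the blow-ups at $x_0$ are half-lines. The arc joining two points
$y,z\in K$ close to $x_0$ has diameter at most $C|y-z|$. If $n\ge2$, no limit in
Theorem~\ref{thm:class} with $x_j\to x_0$ is a half-line.
\end{lmm}

\begin{proof}
Let $\eta$ be a small constant for which Reifenberg's theorem \cite{Rei} applies, and
fix $\eps\ll\eta$. By Theorem~\ref{thm:class}, for $x\in K$ near $x_0$ and small $r$,
the set $K$ is $\eps r$-close in $B_r(x)$, in the two-sided sense, to a line,
half-line or propeller $Z(x,r)$ containing $x$. Call $(x,r)$ \emph{flat} if $K$ is
$\eta r$-close to a line through $x$ in $B_r(x)$.

If $(x,r)$ is flat, then $Z(x,r)$ has no vertex in $B_{9r/10}(x)$, and it is a
diameter in $B_{3r/4}(x)$. So $(y,\rho)$ is flat for $y\in K\cap B_{r/2}(x)$ and
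$r/100\le\rho\le r/5$. By induction this holds for all $\rho\le r/5$. Reifenberg's
theorem shows that $K$ is an arc near $x$, with $x$ in its interior.

Suppose now that $(x_0,r)$ is not flat for any small $r$. Then every blow-up at $x_0$
is a half-line or a propeller with vertex $0$. By continuity in $r$, only one of the
two types occurs. In each small dyadic annulus about $x_0$, the set $K$ is therefore
close to $n$ radial segments, where $n=1$ or $n=3$. By the previous paragraph, the
part of $K$ near each segment is a single arc crossing the annulus. These arcs join
to form $n$ branches converging to $x_0$.

Next let $y,z\in K$ be close to $x_0$, and put $d=|y-z|$. Using $Z(y,10d)$, we can
join $y$ to $z$ by a chain of a bounded number of points of $K$, with steps at most
$d/2$. Repeat this for each step. In the limit we obtain a path in $K$ from $y$ to
$z$ of diameter at most $Cd$. It contains the arc of the star between $y$ and $z$.

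Finally, let $n\ge2$ and suppose that a limit with $x_j\to x_0$ is a half-line.
After recentering, we may assume that its vertex is $0$. The point $x_j$ lies on an
arc of $K$ with both ends on $\partial B_{r_j}(x_j)$. The distance between these ends
is $o(r_j)$, while the arc has diameter at least $r_j$. This contradicts the
diameter bound.
\end{proof}

\begin{lmm}[Dini estimate]\label{lmm:dini}
There is $\theta\in(0,1)$ such that, if $n\ge2$ at $x_0$, then
\[
 \sum_{k\ge0}\omega(x,\theta^kr)\to0\qquad\text{as }x\to x_0\text{ in }K
 \text{ and }r\downarrow0 .
\]
\end{lmm}

\begin{proof}
We claim that, for a suitable $\theta$, there is $C_*=C_*(u,x_0)$ such that
\begin{equation}\label{eq:decay}
 \omega(x,\theta r)\le\tfrac12\,\omega(x,r)
 +C_*\,\mu\bigl(B_r(x)\setminus B_{r/C_*}(x)\bigr)
\end{equation}
for $x\in K$ close to $x_0$ and $r$ small. The annuli at the scales $\theta^kr$ have
bounded overlap. So \eqref{eq:decay} bounds the sum by
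$2\omega(x,r)+C_*'\mu(B_r(x))$. The first term tends to $0$ by
Theorem~\ref{thm:class} and Lemma~\ref{lmm:star}. The second tends to $0$ by
Proposition~\ref{prop:atoms}.

Suppose that \eqref{eq:decay} fails with $C_*=j$, at points $x_j\to x_0$ and radii
$r_j\downarrow0$. Then $\omega_j:=\omega(x_j,r_j)>0$ and
\begin{equation}\label{eq:fail}
 \mu\bigl(B_{r_j}(x_j)\setminus B_{r_j/j}(x_j)\bigr)\le\frac{\omega_j}{\theta j}.
\end{equation}
We may assume that $a_j=a_{x_j,r_j}\to a_\infty$ a.e.\ and that
$K_j=K_{x_j,r_j}$ converges to a line or propeller $Z$ containing $0$. By
Lemmas~\ref{lmm:stream} and~\ref{lmm:star}, the stream function $v$ of $a\nabla u$
can be chosen to vanish on $K$ near $x_0$. Put $v_j=\omega_j^{-1/2}v_{x_j,r_j}$. Then
\[
 \int_{B_1}|\nabla v_j|^2\dd x\le C,\qquad v_j=0\ \text{ on }K_j,\qquad
 \dv(a_j^{-1}\nabla v_j)=0\ \text{ off }K_j .
\]

Every circle in $B_1$ centered at a point of $K_j$ meets $K_j$. Choose circles on
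which the tangential energy is controlled, and use the maximum principle. This gives
$|v_j|\le C$ on $B_{3/4}$. For small $\delta$, using a circle with radius in
$(\delta,\sqrt\delta)$, it also gives $|v_j|\le C|\log\delta|^{-1/2}$ on $B_\delta(y)$
for $y\in K_j\cap B_{7/8}$. Together with the interior estimates, this shows that a
subsequence converges locally uniformly in $B_{3/4}$ to a function $V$ vanishing on
$Z$. Off $Z$ the gradients converge strongly, as in Step 1 of
Proposition~\ref{prop:compact}.

In terms of $v$ we have $T=-a^{-1}(|\nabla v|^2I-2\nabla v\otimes\nabla v)$. So
\eqref{eq:fail} shows that $V$ satisfies both equations of Lemma~\ref{lmm:hopf} in
$B_{3/4}\setminus Z$, with $b=1/a_\infty$. Hence $V$ is harmonic there. Each
component of $B_{3/4}\setminus Z$ is convex and does not contain $0$, so it lies in a
half-disc. Comparison with the harmonic measure of the bounding semicircle gives
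$|V(y)|\le C|y|$.

Since $v_j$ vanishes on $K_j$, Caccioppoli's inequality holds across $K_j$. Thus
\[
 \limsup_j\frac{\omega(x_j,\theta r_j)}{\omega_j}
 \le\frac C\theta\limsup_j\int_{B_\theta}|\nabla v_j|^2\dd x
 \le\frac{C}{\theta^3}\int_{B_{2\theta}}V^2\dd x\le C\theta .
\]
The constant $C$ depends only on $\Lambda$. For $\theta<1/4$ with $C\theta<1/2$, this
contradicts the failure of \eqref{eq:decay}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The equality $\HH^1(K\triangle J_u)=0$ is part of Lemma~\ref{lmm:lower}. Let
$x_0\in K$ be a point with $n\ge2$. Let $\gamma$ be an arclength parametrization of
the arc through $x_0$ if $n=2$, or of one branch if $n=3$. We show that the
essential oscillation of $\gamma'$ near $x_0$ tends to zero.

By Lemma~\ref{lmm:force}, for every $\varphi\in C_c^1(B_0)$,
\begin{equation}\label{eq:balance}
 \Bigl|\int_K(\tau\cdot\nabla\varphi)\,\tau\dd\HH^1\Bigr|
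 \le\int|\varphi|\dd\mu+C\int|\nabla\varphi|\,|\nabla u|^2\dd x .
\end{equation}
By mollification, this also holds for compactly supported Lipschitz functions that
are smooth near $K$.

Let $s_1<s_2$ be interior Lebesgue points of $\gamma'$ such that $p_i=\gamma(s_i)$
is close to $x_0$. Put $d=|p_1-p_2|$ and $I=\gamma([s_1,s_2])$. By
Lemma~\ref{lmm:star}, $I\subset B_{C_0d}(p_1)$. Define
\[
 \delta=\dist(\cdot,\{p_1,p_2\}),\qquad d_1=\dist(\cdot,I),\qquad
 d_2=\dist(\cdot,K\setminus I).
\]
An arc in the star from $I$ to $K\setminus I$ passes through $p_1$ or $p_2$. The
diameter bound therefore gives $\delta\le C(d_1+d_2)$ on $B_{4C_0d}(p_1)$.

Choose a smooth function $\zeta$ with values in $[0,1]$, equal to $0$ on
$(-\infty,1/3]$ and to $1$ on $[2/3,\infty)$. For $\eps\ll d$ put
\[
 \varphi=\varphi_{p_1,4C_0d}\;\zeta\Bigl(\frac{d_2}{d_1+d_2}\Bigr)\,
 \zeta\Bigl(\frac\delta\eps\Bigr).
\]
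This function satisfies $|\nabla\varphi|\le C/\delta$. It vanishes near
$K\setminus I$ and equals $\zeta(\delta/\eps)$ near $I$. The integral on the left of
\eqref{eq:balance} is thus
\[
 \int_{s_1}^{s_2}\gamma'(s)\,\frac{\mathrm d}{\mathrm ds}\,
 \zeta\Bigl(\frac{\delta(\gamma(s))}{\eps}\Bigr)\dd s .
\]
As $\eps\downarrow0$ it tends to $\gamma'(s_1)-\gamma'(s_2)$. Indeed, $\gamma$ is
injective and has a unit derivative at $s_i$. So the integrand is bounded by
$C/\eps$ and supported within distance $C\eps$ of the Lebesgue points $s_1$ and
$s_2$. Splitting the last integral in \eqref{eq:balance} into annuli about $p_1$ and
$p_2$, we obtain
\[
 |\gamma'(s_1)-\gamma'(s_2)|\le\mu(B_{Cd}(p_1))
 +C\sum_{i=1}^2\sum_{k\ge0}\omega(p_i,\theta^kCd).
\]
By Proposition~\ref{prop:atoms} and Lemma~\ref{lmm:dini}, the right side tends to $0$
as $p_1,p_2\to x_0$.

This applies at every point with $n\ge2$. So $\gamma'$ has a continuous
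representative on the interior of each branch, and it extends continuously to the
triple points. At a triple point the blow-up is the union of the three tangent
half-lines. It is a propeller, so the angles are $120^\circ$. This proves (i) and
(ii), and the description in (iii).

If $n=1$, the blow-ups at $x_0$ are half-lines, so $a$ is continuous at $x_0$ by
Theorem~\ref{thm:class}. If $a$ equals a constant $c$ near $x_0$, then
$(K,\sqrt c\,u)$ is there a normalized absolute minimizer of the classical
functional. By \cite[Theorem~1.1]{D2}, the arc is then $C^1$ up to its endpoint.
\end{proof}

\end{document}
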